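\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Scattering to solitary waves]{Scattering to solitary waves for the $1d$ NLS with an attractive delta potential, down to the cubic power}
\author{Claude}
\date{Autonomous unpublished manuscript}

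\begin{abstract}
We study the one-dimensional Schr\"odinger equation with an attractive delta potential and nonlinearity $\pm|u|^pu$. Masaki, Murphy, and Segata proved that its solitary waves are asymptotically stable when $p>4$, for weighted perturbations and under a spectral condition. We determine exactly when that condition holds, proving their conjectures. For these frequencies we prove scattering in $H^1$ for every $p>2$, for perturbations that are small in $H^1$ and in the scale-critical weighted space. No weight is needed when $p\geq4$. With the weight $\jb{x}$ we obtain $t^{-1/2}$ decay for all $p\geq2$ and modified scattering for $p=2$. No symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\partial_tu=Hu+f(u),\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $H=-\tfrac12\partial_x^2+q\delta_0$ with $q<0$, and $f(u)=\sigma|u|^pu$ with $\sigma=+1$ (defocusing) or $\sigma=-1$ (focusing). Throughout, $p\geq2$.

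There is a solitary wave $e^{i\omega t}Q_\omega$, with $Q_\omega$ positive and even, for each $\omega\in(0,\tfrac12q^2)$ if $\sigma=1$ and for each $\omega>\tfrac12q^2$ if $\sigma=-1$. The defocusing waves are orbitally stable \cite{KO}. The focusing waves are orbitally stable for $\omega<\Omega$ and unstable for $\omega>\Omega$, where $\Omega=\infty$ exactly when $p\leq4$ \cite{FOO}. Near a stable wave $Q_{\omega_0}$, solutions are global and can be written as
\begin{equation}\label{dec}
u(t)=e^{i\Phi(t)}\{Q_{\omega(t)}+v(t)\},\qquad \Re\jb{v,Q_\omega}=\Im\jb{v,\partial_\omega Q_\omega}=0,
\end{equation}
with $v$ small in $H^1$ (Proposition~\ref{P:dec}). We set $\theta(t)=\Phi(t)-\int_0^t\omega$. The behavior of $v$ is governed by the linearized operator
\[
\cL(\omega)=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},\quad L_-=H+\omega+\sigma Q_\omega^p,\quad L_+=L_-+\sigma pQ_\omega^p .
\]

\begin{definition}[Spectral condition]
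The frequency $\omega$ satisfies the spectral condition if the generalized kernel of $\cL(\omega)$ is two-dimensional, $\cL(\omega)$ has no nonzero eigenvalue, and it has no resonance, that is, no bounded solution to $\cL\psi=\pm i\omega\psi$ outside $L^2$.
\end{definition}

The main theorem of Masaki, Murphy, and Segata \cite{MMS} assumes that $p>4$, that $1<\alpha<\min\{\frac p4,\frac32\}$, and that the spectral condition holds near $\omega_0$. It states that perturbations of $Q_{\omega_0}$ that are small in $H^1\cap\jb{x}^{-\alpha}L^2$ decay and scatter in $L^2$. Those authors left two questions open: for which frequencies the spectral condition holds, and what happens when $p\leq4$. We begin with the first.

\begin{theorem}[Spectrum]\label{T:spec}
Let $p\geq2$.
\begin{itemize}
\item[(i)] $\cL(\omega)$ has no eigenvalue $i\nu$ with $\nu\in\R$ and $|\nu|\geq\omega$.
\item[(ii)] If $\sigma=1$, every $\omega\in(0,\frac12q^2)$ satisfies the spectral condition.
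\item[(iii)] If $\sigma=-1$, there are $\omega_1,\omega_2\in(\frac12q^2,\infty]$ such that the following holds on even functions $(j=1)$ and on odd functions $(j=2)$. There is a resonance if and only if $\omega=\omega_j$. For $\omega\leq\omega_j$ there is no nonzero eigenvalue. For $\omega>\omega_j$ the nonzero eigenvalues form one pair $\pm\lambda_j(\omega)\in i(-\omega,\omega)$, except that the even pair merges with $0$ at $\omega=\Omega$ and is real for $\omega>\Omega$.
\item[(iv)] In {\rm(iii)}, $\omega_2<\infty$ and $\lambda_2(\omega)/\omega\to0$ as $\omega\to\infty$. If $p>2$, then $\omega_1<\Omega$. If $p\geq4$, then $\omega_1<\frac{25}8q^2<\omega_2$. If $p=2$, then $\omega_1=\infty$ and $\omega_2=\frac{3+\sqrt5}2q^2$.
\end{itemize}
\end{theorem}

This proves Conjectures 1.1 and 3.1 of \cite{MMS}, with the limit of $\lambda_2$ in the latter understood after rescaling. Put $\omega_*=\min\{\omega_1,\omega_2\}$. The spectral condition holds precisely on
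\[
\cI=(0,\tfrac12q^2)\quad\text{if }\sigma=1,\qquad \cI=(\tfrac12q^2,\omega_*)\quad\text{if }\sigma=-1,
\]
so the theorem of \cite{MMS} is unconditional there. Our main result lowers both the power and the weight.

\begin{theorem}[Asymptotic stability and scattering]\label{T}
Let $p>2$ and $\omega_0\in\cI$. Set $r=\min\{p,4\}$ and $s=\frac2r-\frac12\in[0,\frac12)$. If
\[
\eps:=\|u_0-Q_{\omega_0}\|_{H^1}+\|\jb{x}^s(u_0-Q_{\omega_0})\|_{L^2}
\]
is sufficiently small, then for some $c=c(\omega_0)>0$ we have, on $[0,\infty)\times\R$,
\begin{equation}\label{main-est}
\|v\|_{L^\infty_tH^1_x}+\|v\|_{L^r_tL^\infty_x}+\|\jb{t}^se^{-c|x|}v\|_{L^2_{t,x}}\lesssim\eps .
\end{equation}
The frequency $\omega(t)$ has a limit $\omega_+$, with $|\omega(t)-\omega_+|\lesssim\eps^2\jb{t}^{-2s}$, and there is $v_+\in H^1$ such that
\[
\lim_{t\to\infty}\bigl\|u(t)-e^{i\Phi(t)}Q_{\omega_+}-e^{\frac i2t\partial_x^2}v_+\bigr\|_{H^1}=0 .
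\]
\end{theorem}

With one full weight we obtain the linear rate of decay and reach the cubic equation.

\begin{theorem}[Decay and modified scattering]\label{T2}
Let $p\geq2$ and $\omega_0\in\cI$. Set $\beta=0$ if $p>2$ and $\beta=\frac1{100}$ if $p=2$. If $\eps:=\|u_0-Q_{\omega_0}\|_{H^1}+\|\jb{x}(u_0-Q_{\omega_0})\|_{L^2}$ is sufficiently small, then for $t\geq0$,
\[
\|v(t)\|_{L^\infty}\lesssim\eps\jb{t}^{-\frac12},\quad \|\jb{x}^{-1}v(t)\|_{L^2}\lesssim\eps\jb{t}^{\beta-1},\quad |\dot\omega|+|\dot\theta|\lesssim\eps^2\jb{t}^{2\beta-2},
\]
and there are $\omega_+,\theta_+$ such that
\[
\jb{t}|\omega(t)-\omega_+|+|\Phi(t)-\omega_+t-\theta_+|\lesssim\eps^2\jb{t}^{-\frac14}.
\]
If $p=2$, there is $\Psi\in L^2\cap L^\infty$ such that for $t\geq1$,
\[
e^{i\Phi(t)}v(t,x)=t^{-\frac12}e^{\frac{ix^2}{2t}}e^{-i\sigma|\Psi(x/t)|^2\log t}\,\Psi(x/t)+\mathrm{Err}(t,x),
\]
where $\|\mathrm{Err}(t)\|_{L^\infty}\lesssim\eps t^{-\frac12-\frac17}$ and $\|\mathrm{Err}(t)\|_{L^2}\to0$.
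\end{theorem}

The range $p>2$ in Theorem~\ref{T} is optimal, because unmodified scattering to solitary waves fails for $p\leq2$ \cite{MN}. For $p<4$, $s$ is the scale-invariant weight from the small-data theory without a potential \cite{NO}. The estimate \eqref{main-est} is also sharp in the following sense.

\begin{proposition}\label{P:sharp}
The estimate \eqref{main-est} fails if $\sigma=-1$ and $\omega_*<\omega_0<\Omega$. If $2<p<4$ and $\omega_0\in\cI$, it fails when $s$ is replaced by any $s'\in[0,s)$ in the definition of $\eps$.
\end{proposition}

We do not prove asymptotic stability for $\omega_*\leq\omega_0<\Omega$, where one expects slower decay driven by radiation damping. Nor do we treat $p<2$ or large perturbations.

For small solitary waves of \eqref{nls}, scattering was proved for $p\geq4$ in \cite{MMS2}, and Cuccagna and Maeda \cite{CM} proved local decay in a time-averaged sense for all $p>0$. Deift and Park \cite{DP} treated the focusing cubic equation with even data, which is integrable. Modified scattering is known near zero for a repulsive delta potential \cite{MMS3} and near small solitons for a regular trapping potential \cite{Chen}. The result closest to Theorem~\ref{T2} is due to Collot and Germain \cite{CG}. They treat large solitons for smooth nonlinearities without a potential, under spectral hypotheses and with the weight $\jb{x}$.

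We prove Theorem~\ref{T:spec} with a factorization from \cite{CGNT}, which Martel \cite{Martel} also used for asymptotic stability. Here it turns the even problem into one with a \emph{repulsive} delta potential, and the resulting problem is monotone in $\omega$. Part (i) adapts an argument of Collot, Germain, and Pacherie \cite{CGP}. For the dynamics, we compare the linearized flow with the flow of a repulsive delta potential and treat the difference as a localized source. Local decay then reduces to a Volterra equation in time, and the nonlinearity is estimated only in scalar, gauge-invariant norms. The damping of the generalized kernel and the treatment of the varying phase follow ideas of Beceanu \cite{Bec}. See \cite{Miz} for smoothing estimates in this type of problem, and \cite{St} for a related perturbative treatment of potentials. The final step in the proof of Theorem~\ref{T2} is the argument of Hayashi and Naumkin \cite{HN}.

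The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{S:not} fixes notation and recalls basic facts.
\item Section~\ref{S:spec} proves Theorem~\ref{T:spec}.
\item Section~\ref{S:disp} establishes the estimates for the linearized flow.
\item Section~\ref{S:stab} proves Theorems~\ref{T} and \ref{T2} and Proposition~\ref{P:sharp}.
\end{itemize}

\section{Notation and Preliminaries}\label{S:not}

After a dilation in $x$, which leaves frequencies unchanged, we may and do assume
\[
H=-\partial_x^2-2\gamma\delta_0,\qquad\gamma=|q|/\sqrt2 .
\]
Implicit constants may depend on $p,q,\omega_0$. We write $\jb{\phi,\psi}=\int\phi\bar\psi$, and $\|\cdot\|_k$ is the $L^k(\R)$ norm. The unitary Fourier transform in $x$ is $\cF\phi=\hat\phi$. For functions of time, $\tilde\psi(\tau)=\int e^{it\tau}\psi(t)\,dt$.

Let $c=\sqrt{\omega_0}/10$ and $\mu=\delta_0+e^{-2c|x|}dx$. We measure local size by
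\[
Y=L^2(\mu),\qquad Y'=\{h\mu:h\in Y\},\quad\|h\mu\|_{Y'}=\|h\|_Y,\qquad \|v\|_{Y^1}=\|e^{-c|x|}v\|_{H^1}.
\]
Note that $\|v\|_Y\lesssim\|v\|_{Y^1}$ and $\|e^{-c|x|}v\|_\infty^2\lesssim\|v\|_Y\|v\|_{Y^1}$.

We often use the ground state substitution: if $\phi>0$ and $-\phi''+V\phi\geq0$ on an open interval, then
\begin{equation}\label{gs}
\int|a'|^2+V|a|^2\geq\int\phi^2|(a/\phi)'|^2
\end{equation}
for $a$ compactly supported there, and hence for limits of such $a$.

\subsection{The linear Schr\"odinger equation with a delta potential}
Our reference operator is $H_0=-\partial_x^2+2\delta_0$, and $U(t)=e^{-itH_0}$. The following facts are classical \cite{AGHH,GaS}. The spectrum of $H_0$ is purely absolutely continuous, and the wave operators relative to $-\partial_x^2$ exist and are complete. With $k_t(x)=(4\pi it)^{-1/2}e^{ix^2/4t}$ and $\Im\zeta\geq0$, the kernels of $U(t)$ and $\rho_\zeta=(H_0-\zeta^2)^{-1}$ are
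\[
k_t(x-y)-\int_0^\infty e^{-z}k_t(|x|+|y|+z)\,dz,\qquad \frac i{2\zeta}\Bigl[e^{i\zeta|x-y|}-\frac{e^{i\zeta(|x|+|y|)}}{1-i\zeta}\Bigr].
\]
We have $|k_t(a)-k_t(b)|\lesssim|t|^{-3/2}(a^2+b^2)$, and the bracket vanishes at $\zeta=0$. Therefore
\begin{gather}
\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-\frac12},\qquad\|U(t)\|_{Y'\to Y}\lesssim|t|^{-\frac12}\jb{t}^{-1},\label{disp}\\
\|\rho_\zeta\|_{Y'\to Y}+\|\partial_\zeta\rho_\zeta\|_{Y'\to Y}\lesssim\jb{\zeta}^{-1}.\label{res}
\end{gather}
The generalized eigenfunctions are the components of
\[
e(x,\xi)=\bigl(\sin\xi x,\ \jb{\xi}^{-1}(\xi\cos\xi x+\sin\xi|x|)\bigr).
\]
The map $\cF_0\phi=(2\pi)^{-1/2}\int e(x,\cdot)\phi(x)\,dx$ is unitary from $L^2$ onto the odd functions in $L^2(\R;\C^2)$, and it turns $H_0$ into $\xi^2$. We have
\begin{equation}\label{e}
\|e\|_Y\lesssim\min\{1,|\xi|\},\quad\|\partial_\xi e\|_Y\lesssim1,\quad\|e/\xi\|_Y+\|\partial_\xi(e/\xi)\|_Y\lesssim\jb{\xi}^{-1}.
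\end{equation}

\subsection{Solitary wave solutions}
On $x>0$, the function $Q=Q_\omega$ satisfies $Q''=\omega Q+\sigma Q^{p+1}$ and $Q'<0$, and $Q'(0+)=-\gamma Q(0)$. Explicit formulas are given in \cite{FOO,KO}. They show that $Q$ and $-Q'$ are comparable to $e^{-\sqrt\omega x}$. For $\omega$ near $\omega_0$, they also show that $Q$, $\partial_\omega Q$, $\partial_\omega^2Q$ and their first $x$-derivatives are $\mathcal O(e^{-5c|x|})$. We have $L_-Q=0$ and $L_+\partial_\omega Q=-Q$. If $\sigma=-1$, then $\jb{Q,\partial_\omega Q}$ is positive for $\omega<\Omega$ and vanishes at $\omega=\Omega$ \cite{FOO}.

\begin{lemma}\label{L:coer}
Suppose that $\sigma=1$, or that $\sigma=-1$ and $\omega<\Omega$. Then $\jb{Q,\partial_\omega Q}\neq0$. The operator $L_+$ is coercive on $Q^\perp$, and $L_-$ is coercive on $Q^\perp$ and on $(\partial_\omega Q)^\perp$. The generalized kernel of $\cL$ is two-dimensional, and all eigenvalues of $\cL$ lie on $i\R$.
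\end{lemma}

\begin{proof}
Since $Q>0$, the operator $L_-$ is nonnegative with kernel spanned by $Q$. If $\sigma=1$, then $L_+>0$ and $\jb{Q,\partial_\omega Q}=-\jb{Q,L_+^{-1}Q}<0$. If $\sigma=-1$, then \eqref{gs} with $\phi=|Q'|$ shows that $L_+$ is positive on $\{a(0)=0\}$, so it has at most one nonpositive eigenvalue. As $\jb{L_+\partial_\omega Q,\partial_\omega Q}<0$, it is invertible and positive on $(L_+\partial_\omega Q)^\perp=Q^\perp$. The essential spectra start at $\omega>0$, so these positivity statements give coercivity.

The Jordan chain $[0\ Q]^t$, $[\partial_\omega Q\ 0]^t$ cannot be continued, because $\jb{\partial_\omega Q,Q}\neq0$. Finally, $\cL[a\ ib]^t=i\nu[a\ ib]^t$ means
\begin{equation}\label{sys}
L_+a=\nu b,\qquad L_-b=\nu a .
\end{equation}
For an eigenfunction with $\nu\neq0$ we have $0\neq a\perp Q$ and $L_-b\neq0$. Hence $\nu^2|\jb{a,b}|^2=\jb{L_+a,a}\jb{L_-b,b}>0$, and $\nu$ is real.
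\end{proof}

\section{Spectral analysis}\label{S:spec}

The system \eqref{sys} is invariant under $(b,\nu)\mapsto(-b,-\nu)$ and splits according to parity. On $(0,\infty)$, odd solutions satisfy Dirichlet conditions, and even solutions satisfy $a'+\gamma a=b'+\gamma b=0$ at $x=0$. For real $\nu$ we take real solutions.

The potentials decay exponentially. So, by standard ODE theory, solutions have the same asymptotics as for the free system, in which $a+b$ solves $\phi''=(\omega-\nu)\phi$ and $a-b$ solves $\phi''=(\omega+\nu)\phi$. In particular, for $\nu=\omega$ a solution is bounded if and only if $a',b',a-b\in L^2$, and these functions then decay exponentially.

\subsection{Embedded eigenvalues}
Let $\nu\geq\omega$. Up to a constant, a nonzero solution of \eqref{sys} in $L^2(0,\infty)$ satisfies $(a,b)=e^{-\sqrt{\omega+\nu}\,x}\{(1,-1)+o(1)\}$. Since $L_-Q=L_+Q'=0$ on $x>0$,
\[
Q^2\Bigl(\frac bQ\Bigr)'=\nu\int_x^\infty Qa,\qquad |Q'|^2\Bigl(\frac a{|Q'|}\Bigr)'=\nu\int_x^\infty|Q'|b .
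\]
Both quotients vanish at infinity. Thus, if $a>0>b$ on $(x_1,\infty)$, then also $a(x_1)>0>b(x_1)$. It follows that $a>0>b$ on $[0,\infty)$. In particular $b(0)\neq0$ and $b'(0)+\gamma b(0)=Q\,(b/Q)'(0)>0$, so neither boundary condition holds. This proves Theorem~\ref{T:spec}(i).

\subsection{The focusing case}
We rescale to $\omega=1$ and translate the half-line to $(\ell,\infty)$, so that $Q$ becomes the free soliton $R$. Here
\[
g:=-R'/R=\tanh\tfrac{px}2,\qquad R^p=\tfrac{p+2}2(1-g^2),\qquad\kappa:=g(\ell)=\gamma/\sqrt\omega .
\]
As the original frequency increases from $\gamma^2$ to $\infty$, $\ell$ decreases from $\infty$ to $0$. Let $S=\partial_x+g$ and $S^*=-\partial_x+g$, so that $L_-=S^*S$. Define
\[
M_-=SS^*=-\partial_x^2+1+\tfrac{p-2}{p+2}R^p,\qquad M_+=M_--\tfrac{p(p-2)}{p+2}R^p .
\]
As differential expressions, these satisfy the identity of \cite{CGNT}:
\begin{equation}\label{cgnt}
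SL_+S^*=S^*M_+S .
\end{equation}
To check it, put $V=R^p$, $c_p=\frac p{p+2}$ and $D=-\partial_xV\partial_x+g^2V$. Using $g'=c_pV$ and $V'=-pgV$, we find
\begin{gather*}
SVS^*=D+(gV)',\qquad S^*VS=D-(gV)',\\
(SS^*)^2-(S^*S)^2=4c_pD+2pc_p(gV)' .
\end{gather*}
Hence $(SS^*)^2-pSVS^*=(S^*S)^2-c_p(p-2)S^*VS$, which is \eqref{cgnt}.

\begin{lemma}
For $\nu\in\C\setminus\{0\}$, the solutions of \eqref{sys} with $Sa(\ell)=Sb(\ell)=0$ correspond bijectively to the solutions of
\[
M_+h=\nu y,\qquad M_-y=\nu h,\qquad S^*h(\ell)=S^*y(\ell)=0 .
\]
The correspondence preserves boundedness and square integrability.
\end{lemma}

\begin{proof}
Both problems are equivalent to
\[
SL_+S^*z=\nu^2z,\qquad z(\ell)=SS^*z(\ell)=0 .
\]
For the first, use $z=Sb$, and conversely $a=S^*z/\nu$, $b=L_+a/\nu$. For the second, use \eqref{cgnt} and $z=S^*y/\nu$, and conversely $h=Sz$, $y=M_+h/\nu$. The boundary conditions agree because $SS^*-S^*S$ is a multiplication operator. Bounded or $L^2$ solutions have derivatives in the same class.
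\end{proof}

In each sector we therefore study
\begin{equation}\label{sysA}
A_+a=\nu b,\qquad A_-b=\nu a\qquad\text{on }(\ell,\infty).
\end{equation}
In the odd sector $A_\pm=L_\pm$ with the Dirichlet condition. In the even sector $A_\pm=M_\pm$ with the condition $a'(\ell)=\kappa a(\ell)$. Let $\fa_\pm$ be the quadratic form of $A_\pm-1$, which in the even sector includes the term $\kappa a(\ell)^2$. Define
\[
\fq_\ell[a,b]=\fa_+[a]+\fa_-[b]+\|a-b\|_{L^2}^2
\]
on the Hilbert space of real pairs with $a',b',a-b\in L^2(\ell,\infty)$, which vanish at $\ell$ in the odd sector. Pairs in $H^1\times H^1$ are dense, by Hardy's inequality. The form $\fq_\ell$ is a compact perturbation of a coercive form. After translation to a fixed half-line, it depends continuously on $\ell$. Its kernel consists of the resonances.

\begin{lemma}\label{L:q}
{\rm(a)} The form $\fa_-$ is positive definite, and $\fq_\ell$ is positive definite on a subspace of codimension at most one.

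{\rm(b)} If $\fq_\ell$ is not positive definite, then $\fq_{\ell'}$ takes negative values for every $\ell'\in(0,\ell)$.
\end{lemma}

\begin{proof}
(a) We have $-g''=\frac{p^2}2(1-g^2)g$, so $g$ is a positive supersolution for both $L_--1$ and $M_+-1$. By \eqref{gs}, $\fa_-$ is positive definite in the odd sector, and $\fa_+\geq0$ on $\{a(\ell)=0\}$ in the even sector. In the even sector all terms of $\fa_-$ are nonnegative and $\kappa>0$, so $\fa_-$ is positive definite there too.

Next, $\phi=3g^2-1$ solves $-\phi''=\frac32p^2(1-g^2)\phi$ and has one positive zero $x_1$. Also $(p+1)R^p\leq\frac32p^2(1-g^2)$. Extending by zero and applying \eqref{gs} on both sides of $x_1$, we get $\fa_+\geq0$ on $\{a(x_1)=0\}$ in the odd sector. Finally, wherever $\fa_+[a]\geq0$, the inequality $\fq_\ell[a,b]\leq0$ forces $a=b=0$.

(b) Choose $(a,b)\neq0$ with $\fq_\ell[a,b]\leq0$. Taking absolute values, we may assume $a,b\geq0$. In the odd sector, extend $a$ and $b$ to $(\ell',\ell)$ by zero, which does not change the form. In the even sector, extend them continuously by multiples of $1/R$. The form of $M_-$, including its boundary term, equals $\|S^*b\|_{L^2}^2$, and $S^*(1/R)=0$. Hence
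\[
\fq_{\ell'}[a,b]-\fq_\ell[a,b]=-\int_{\ell'}^\ell\Bigl(\tfrac{p(p-2)}{p+2}R^pa^2+2ab\Bigr)\leq0 .
\]
If $\fq_{\ell'}$ were nonnegative, the extension would lie in its kernel and so would solve \eqref{sysA} with $\nu=1$. In both sectors $A_-b=0$ on $(\ell',\ell)$. Thus $a=0$ there, and then $b=0$ there. By ODE uniqueness $(a,b)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spec}{\rm(iii)} and {\rm(iv)}]
Since $A_-\geq1$, the eigenvalues $\nu\neq0$ of \eqref{sysA} correspond to the nonzero eigenvalues $\nu^2$ of the self-adjoint operator $B=A_-^{1/2}A_+A_-^{1/2}$. Its essential spectrum is $[1,\infty)$, and by part (i) it has no eigenvalues there. For $a\in H^1$, minimizing over $b$ gives
\[
\min_b\fq_\ell[a,b]=\jb{A_+a,a}-\jb{A_-^{-1}a,a}.
\]
So the number of eigenvalues of $B$ below $1$ is the Morse index of $\fq_\ell$.

For large $\ell$ the potentials are exponentially small, and $\fq_\ell$ is positive definite. Let $\ell_1$ (even sector) and $\ell_2$ (odd sector) be the infimum of the $\ell$ for which it is positive definite, and let $\omega_j$ be the corresponding frequencies. Being positive definite and taking a negative value are both open conditions in $\ell$. Lemma~\ref{L:q} therefore shows that $\fq_\ell$ is
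\begin{itemize}
\item positive definite for $\ell>\ell_j$,
\item nonnegative with one-dimensional kernel for $\ell=\ell_j$, if $\ell_j>0$,
\item of index one with trivial kernel for $0<\ell<\ell_j$.
\end{itemize}
In the last case, the eigenvalue $\nu^2<1$ of $B$ has the sign of $\inf\operatorname{spec}A_+$.

In the odd sector $A_+>0$, by \eqref{gs} with $\phi=-R'$. The test function $a=R'(\cdot-\ell)$ shows that $\inf\operatorname{spec}B\to0$ as $\ell\to0$. Thus $\ell_2>0$ and $\lambda_2/\omega\to0$.

In the even sector, $\fq_\ell$ is always positive definite if $p=2$. Let $p>2$. Since $R^p\,dx=\frac{p+2}p\,dg$,
\[
\fq_\ell[1,1]=2\kappa-\tfrac{(p-2)^2}p(1-\kappa),
\]
which is negative for small $\ell$. So $\ell_1>0$. Suppose that $\jb{M_+h,h}\leq0$ for some $h\neq0$. Then $h(\ell)\neq0$, by the proof of Lemma~\ref{L:q}(a). Extending $h$ by a multiple of $1/R$ shows that $M_+$ takes negative values for all smaller $\ell$. By Lemma~\ref{L:coer}, $M_+\geq0$ for $\omega<\Omega$, and so in fact $M_+>0$ for these frequencies.

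At $\omega=\Omega<\infty$, let $a$ be the rescaled $\partial_\omega Q$, and put $z=R^{-1}\int_x^\infty Ra$ and $h=Sz$. Then $S^*z=a$ and $z(\ell)=0$, so that $h\neq0$ and $S^*h(\ell)=Sa(\ell)=0$. By \eqref{cgnt}, $S^*M_+h=SL_+a=0$. Since $h$ decays, $M_+h=0$. Therefore $\inf\operatorname{spec}M_+$ vanishes at $\Omega$ and is negative beyond it. In particular $\omega_1<\Omega$. This completes the proof of (iii).

Now let $p\geq4$ and $\kappa=\frac25$, which corresponds to $\omega=\frac{25}8q^2$. In the variable $g$,
\[
L_+-1=\tfrac{p^2}4(1-g^2)\Bigl[-\partial_g(1-g^2)\partial_g-\tfrac{2(p+1)(p+2)}{p^2}\Bigr],\qquad\tfrac{2(p+1)(p+2)}{p^2}\leq\tfrac{15}4 .
\]
Applied to $(g-\frac25)(g+\frac{12}5)$, the bracket gives at least $\frac94g^2-\frac72g+\frac85>0$ on $(\frac25,1)$. So $\fa_+\geq0$ in the odd sector, and $\omega_2>\frac{25}8q^2$.

In the even sector take $a=1$ and $b=1-\frac25e^{\ell-x}$. We have
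\[
e^{\ell-x}=\Bigl[\frac{(1-g)(1+\kappa)}{(1+g)(1-\kappa)}\Bigr]^{1/p}\geq\Bigl[0.7\,\frac{1-g}{1-\kappa}\Bigr]^{1/4},
\]
whose mean over $g\in(\kappa,1)$ exceeds $0.7$. Since $b^2\leq1-0.64e^{\ell-x}$, the mean of $b^2$ is at most $0.552$. Hence
\[
\fq_\ell[a,b]=0.704+\tfrac{p-2}p\int_\kappa^1(b^2-p+1)\,dg\leq0.704-0.3\cdot2.448<0,
\]
and $\omega_1<\frac{25}8q^2$.

Finally, for $p=2$ the bounded solutions of \eqref{sys} with $\nu=1$ are spanned by
\[
(2g^2-1,\ 1)\quad\text{and}\quad e^{-\sqrt2x}(2g^2+2\sqrt2g+1,\ -2\sqrt2g-3).
\]
A nontrivial combination vanishes at $\ell$ if and only if $(\sqrt2\kappa+1)(2\kappa^2+\sqrt2\kappa-1)=0$. This gives $\kappa^{-2}=3+\sqrt5$.
\end{proof}

\subsection{The defocusing case}
By Lemma~\ref{L:coer} and part (i), it remains to exclude bounded solutions of \eqref{sys} on $\R$ with $0<\nu\leq\omega$. Let $\mathfrak l_\pm$ be the form of $L_\pm-\omega$, defined on bounded functions with derivative in $L^2$. If $\phi\perp Q$, choose $k\in\R$ with $(\phi-kQ)(0)=0$. Then
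\[
0\leq\mathfrak l_-[\phi-kQ]=\mathfrak l_-[\phi]-\omega k^2\|Q\|_2^2,
\]
so $\mathfrak l_-[\phi]\geq0$.

A bounded solution has $a\perp Q$. Let $b_0$ be $b$ minus its component along $Q$. We test the two equations with $a$ and $b_0$ and add, obtaining
\[
\mathfrak l_+[a]+\mathfrak l_-[b_0]+\nu\|a-b_0\|_2^2+(\omega-\nu)(\|a\|_2^2+\|b_0\|_2^2)=0 .
\]
The last term is absent if $\nu=\omega$. All terms are nonnegative, and $\mathfrak l_+[a]\geq p\int Q^pa^2$. Thus $a=0$, and then $b=0$. This proves Theorem~\ref{T:spec}(ii).

\subsection{Projection formula}
Identify $v$ with $[\Re v\ \Im v]^t$. When $\jb{Q,\partial_\omega Q}\neq0$, the projection onto the generalized kernel that commutes with $\cL$ is
\begin{equation}\label{P}
Pv=\frac{\Re\jb{v,Q}\,\partial_\omega Q+i\Im\jb{v,\partial_\omega Q}\,Q}{\jb{Q,\partial_\omega Q}} .
\end{equation}
In terms of $\mathbf v=(v,\bar v)$, the equation $\partial_tv=\cL v$ reads $i\partial_t\mathbf v=\cH\mathbf v$, where
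\[
\cH=\frac12\begin{bmatrix}L_++L_-&L_+-L_-\\L_--L_+&-L_+-L_-\end{bmatrix}.
\]
We write $\mathbf P$ for the complex-linear operator corresponding to $P$.

\section{Dispersive estimates}\label{S:disp}

\subsection{Weighted spaces}
For $0\leq s\leq1$ and $t\geq0$, define
\[
\|\phi\|_{X^s_t}=\|e^{it\xi^2}\cF_0\phi\|_{H^s_\xi}=\|U(-t)\phi\|_{X_0^s}.
\]
Then $X^s_t$ is the real interpolation space $(L^2,X^1_t)_{s,2}$ for $0<s<1$, uniformly in $t$. Let $J=x+2it\partial_x$.

\begin{lemma}\label{L:X}
Uniformly in $t\geq0$ and $\phi$,
\begin{align}
\|\phi\|_{X^1_t}&\sim\|\phi\|_2+\|J\phi\|_2+t|\phi(0)|,\label{X1}\\
\|f(\phi)\|_{X^s_t}&\lesssim\|\phi\|_\infty^p\|\phi\|_{X^s_t}.\label{Xf}
\end{align}
Moreover, $X^s_0=\jb{x}^{-s}L^2$, and $H^1\cap X^s_0$ embeds in $X^s_t$ locally uniformly in $t$.
\end{lemma}

\begin{proof}
In terms of the odd and even parts of $\phi$,
\[
\cF_0\phi=\bigl(i\hat\phi_o,\ \jb{\xi}^{-1}[\xi\hat\phi_e+i\cF(\sgn x\cdot\phi_e)]\bigr).
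\]
Suppose that $\phi,J\phi\in L^2$, and apply $i(\partial_\xi+2it\xi)=\cF J\cF^{-1}$. The first component gives a function of norm $\|J\phi_o\|_2$. Put $h=J\phi_e$. Up to an error $\mathcal O(\|\phi\|_2)$ in $L^2$, the second component gives $\jb{\xi}^{-1}\hat\Lambda$, where $\Lambda$ is the even distribution
\[
\Lambda=-ih'+i\sgn x\cdot h-4t\phi(0)\delta_0 .
\]
For even $\chi\in H^1$ we have
\begin{align*}
\Lambda(\chi)&=2i\int_0^\infty h(\chi'+\chi)-4t\phi(0)\chi(0),\\
\|\chi\|_{H^1}^2&=2\|\chi'+\chi\|_{L^2(0,\infty)}^2+2|\chi(0)|^2 .
\end{align*}
The pair $(\chi'+\chi,\chi(0))$ is arbitrary in $L^2(0,\infty)\times\C$. Hence $\|\Lambda\|_{H^{-1}}^2=\|h\|_2^2+8t^2|\phi(0)|^2$, which proves \eqref{X1} for such $\phi$. These include the functions with $\cF_0\phi\in C_c^\infty$, which are dense in $X^1_t$, so \eqref{X1} holds in general.

For \eqref{Xf} we use nonlinear interpolation, as in \cite{Tar}. Let $A=\|\phi\|_\infty$ and $f_A(z)=\sigma\min\{|z|,A\}^pz$. This function is gauge covariant and has Lipschitz constant $(p+1)A^p$. For $t>0$ we have $J=2it\,e^{ix^2/4t}\partial_xe^{-ix^2/4t}$. So for any splitting $\phi=\phi_0+\phi_1$, \eqref{X1} gives
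\[
\|f_A(\phi)-f_A(\phi_1)\|_2\lesssim A^p\|\phi_0\|_2,\qquad\|f_A(\phi_1)\|_{X^1_t}\lesssim A^p\|\phi_1\|_{X^1_t}.
\]
Thus the $K$-functional of $f(\phi)=f_A(\phi)$ is bounded by $CA^p$ times that of $\phi$. The last two assertions follow from \eqref{X1} by estimating the $K$-functional with $\phi_1$ a smooth cutoff of $\phi$ to $|x|\lesssim L$.
\end{proof}

\subsection{Estimates for the reference flow}
Let $g=\cF_0\phi$, which is odd. Changing variables in the spectral representation gives, with unimportant constants $C$,
\begin{align}
\widetilde{U(\cdot)\phi}(\tau)&=C\,1_{\tau>0}\,\xi^{-1}e(\cdot,\xi)\cdot g(\xi),\qquad\xi=\sqrt\tau,\label{F1}\\
\cF_0\int U(-t)G(t)\,dt&=C\jb{\tilde G(\xi^2),e(\cdot,\xi)}.\label{F2}
\end{align}

\begin{lemma}\label{L:ref}
Let $0\leq s<\frac12$ and $r=\frac4{1+2s}$. Then
\begin{gather}
\|\jb{t}^sU(t)\phi\|_{L^2_tY}+\|U(t)\phi\|_{L^r_tL^\infty_x}\lesssim\|\phi\|_{X^s_0},\label{K1}\\
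\Bigl\|\int U(-t)G\,dt\Bigr\|_{X^s_0}\lesssim\|\jb{t}^sG\|_{L^2_tY'},\label{K2}\\
\|U(t)\phi\|_{H^{1/4}_tY}\lesssim\|\phi\|_2,\qquad\Bigl\|\int U(-t)G\,dt\Bigr\|_{H^1}\lesssim\|G\|_{H^{1/4}_tY'}.\label{K3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{K3} follow from \eqref{F1}, \eqref{F2}, \eqref{e}, and Plancherel's theorem.

Localize \eqref{F1} smoothly to $\xi\sim\lambda\leq1$. As a map from odd functions $g$ to $Y$-valued functions of $\tau$, it has norm $\lesssim\lambda^{1/2}$ on $L^2$ and $\lesssim\lambda^{-1/2}$ on $H^1$. Here Hardy's inequality handles the derivative of the cutoff. Its norm on $H^s$ is therefore $\lesssim\lambda^{1/2-s}$, which is summable over dyadic $\lambda$. The part $\xi\gtrsim1$ is bounded on both $L^2$ and $H^1$. This gives the first bound in \eqref{K1}.

Similarly, \eqref{F2} localized to $|\xi|\sim\lambda\geq1$ has norm $\lesssim\lambda^{-1/2}$ on $L^2$ and $\lesssim\lambda^{1/2}$ on $H^1$. The part $|\xi|\lesssim1$ is bounded on both spaces. Interpolating and summing gives \eqref{K2}.

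By \eqref{disp} and the $TT^*$ argument, $\phi\mapsto\|U(t)\phi\|_\infty$ maps $L^2$ to $L^4_t$. It also maps $L^1$ to $L^{2,\infty}_t$. For $2<r<4$, real interpolation shows that it maps $L^{r/2,2}$ to $L^{r,2}_t\subset L^r_t$. H\"older's inequality in Lorentz spaces gives $\|\phi\|_{L^{r/2,2}}\lesssim\||x|^s\phi\|_2$, which completes the proof of \eqref{K1}.
\end{proof}

At $s=1$ the weight $\jb{t}$ is too strong for \eqref{K1} and too weak for \eqref{K2}. We replace it by a norm adapted to the thresholds. Fix $\varpi$ near $\omega_0$. For functions of time with values in a Hilbert space, set
\[
\|\psi\|_Z=\|\psi\|_{L^2_t}+\|\partial_\tau\tilde\psi\|_{L^2(w\,d\tau)},\qquad w(\tau)=|\tau^2-\varpi^2|^{\frac12}\jb{\tau}^{-\frac12}.
\]

\begin{lemma}\label{L:Z}
Multiplication by the indicator function of an interval is bounded on $Z$, uniformly in the interval. Moreover,
\begin{gather}
\|\tilde\psi\|_{L^\infty}\lesssim\|\jb{t}^{\frac23}\psi\|_{L^2}\lesssim\|\psi\|_Z,\label{Z0}\\
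\|e^{-i\varpi t}U(t)\phi\|_{Z(Y)}\lesssim\|\phi\|_{X^1_0},\qquad\Bigl\|\int e^{i\varpi t}U(-t)G\,dt\Bigr\|_{X^1_0}\lesssim\|G\|_{Z(Y')}.\label{Z1}
\end{gather}
\end{lemma}

\begin{proof}
Since $w^{-5/3}$ is locally integrable, H\"older's inequality gives $L^2(w)\subset L^2+L^{5/4}$. By the Hausdorff--Young inequality, $t\psi\in L^2+L^5$. As $\jb{t}^{-1/3}\in L^{10/3}$, this proves \eqref{Z0}.

The weight $w$ is comparable to $|\tau\mp\varpi|^{1/2}$ near $\pm\varpi$ and to $|\tau|^{1/2}$ at infinity, so it is a Muckenhoupt $A_2$ weight. The Hilbert transform is therefore bounded on $L^2(w)$ \cite{HMW}, and, coordinatewise, on its Hilbert-valued version. An indicator function in $t$ commutes with multiplication by $t$ and acts on the $\tau$ side through modulated Hilbert transforms. This proves the first assertion.

For \eqref{Z1}, use \eqref{F1} and \eqref{F2} with $\tau=\varpi+\xi^2$. For $\xi>0$ we have $w\sim\xi$, so
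\[
\int_\varpi^\infty w\|\partial_\tau h\|^2\,d\tau\sim\int_0^\infty\|\partial_\xi h\|^2\,d\xi .
\]
The first bound now follows from \eqref{e}. There is no jump at $\tau=\varpi$, since $g(0)=0$. The second follows from \eqref{e} and $\int\|\tilde G(\varpi+\xi^2)\|^2d\xi\lesssim\|\tilde G\|_{L^\infty}^2+\|\tilde G\|_{L^2}^2$.
\end{proof}

\subsection{Estimates for the linearized flow}
Let $\omega_0\in\cI$, and let $\varpi$ range over a small compact neighborhood of $\omega_0$. With $P$ and $\cH$ taken at the frequency $\varpi$, define the real-linear operator $W:Y\to Y'$ by
\[
Wv=-2(1+\gamma)v(0)\delta_0+f'(Q_\varpi)v-iPv,\qquad f'(Q)v=\sigma Q^p\bigl(\tfrac{p+2}2v+\tfrac p2\bar v\bigr).
\]
The equation $i\partial_tv=(H_0+\varpi)v+Wv$ is the same as $\partial_tv=(\cL-P)v$. Its vector form has the generator
\[
\cH-i\mathbf P=\cH_0+\mathbf W,\qquad\cH_0=\sigma_3(H_0+\varpi),\quad\sigma_3=\operatorname{diag}(1,-1).
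\]
Let $\mathcal K(t)=i1_{t>0}e^{-it\cH_0}$. By \eqref{disp}, $\mathcal K$ is integrable in the operator norm from $(Y')^2$ to $Y^2$. We have $\tilde{\mathcal K}(\tau)=(\cH_0-\tau)^{-1}$ for $\Im\tau>0$.

\begin{lemma}\label{L:m}
The operator $m(\tau)=(1+\tilde{\mathcal K}(\tau)\mathbf W)^{-1}$ on $Y^2$ exists and is uniformly bounded for $\Im\tau\geq0$. The associated Fourier multiplier $m(D)$ preserves support in $[0,\infty)$. It is bounded on $\jb{t}^{-s}L^2$ for $0\leq s<\frac12$, and on $Z$. All bounds are uniform in $\varpi$.
\end{lemma}

\begin{proof}
The diagonal entries of $\tilde{\mathcal K}(\tau)$ are $\pm\rho_{\zeta_\pm}$, where $\zeta_\pm^2=\pm\tau-\varpi$. They are Hilbert--Schmidt from $Y'$ to $Y$, continuous in $(\tau,\varpi)$, and tend to zero as $|\tau|\to\infty$. For the first assertion it thus suffices to show that $\psi=-\tilde{\mathcal K}(\tau)\mathbf W\psi$ implies $\psi=0$.

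Such a $\psi$ is bounded and solves $(\cH-i\mathbf P-\tau)\psi=0$. Applying $\mathbf P$ gives $(\cH-i-\tau)\mathbf P\psi=0$. Since $\cH$ is nilpotent on the range of $\mathbf P$ and $\tau\neq-i$, we get $\mathbf P\psi=0$ and $\cH\psi=\tau\psi$. There are three cases.
\begin{itemize}
\item If $\tau$ is not in the essential spectrum, then $\psi\in L^2$. By the spectral condition, $\psi=\mathbf P\psi=0$.
\item If $\tau=\pm\varpi$, the spectral condition gives $\psi=0$ directly.
\item If $\tau>\varpi$, then as $x\to\pm\infty$ we have $\psi=(A_\pm e^{i\zeta_+|x|},0)$ up to exponentially small terms. The current $\Im(\bar\psi_1\psi_1'+\bar\psi_2\psi_2')$ is constant on $\R$, so $A_\pm=0$. Thus $\psi\in L^2$, and again $\psi=0$. The case $\tau<-\varpi$ is symmetric.
\end{itemize}

Since $m$ is bounded and analytic in the upper half-plane, the Paley--Wiener theorem gives the support property. For real $\tau$, \eqref{res} gives $\|m'(\tau)\|\lesssim|\tau^2-\varpi^2|^{-1/2}$. Hence $m$ is H\"older continuous of order $\frac12$, and it is a multiplier of $H^s_\tau$ for $s<\frac12$. Also $\int w\|m'\|^2d\tau<\infty$, so the product rule and \eqref{Z0} give boundedness on $Z$.
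\end{proof}

\begin{proposition}\label{P:lin}
Let $\alpha(t)$ be real, and let $v\in C([0,T];H^1)$ solve
\begin{equation}\label{lin}
i\partial_tv=(H_0+\varpi+\alpha(t))v+Wv+F+G .
\end{equation}
The following estimates hold on $[0,T]$, uniformly in $T$ and $\varpi$.

{\rm(a)} If $0\leq s<\frac12$, $r=\frac4{1+2s}$, and $\|\alpha\|_{L^\infty}$ is sufficiently small, then
\begin{multline*}
\sup_t\|v\|_{X^s_t}+\|v\|_{L^r_tL^\infty_x}+\|\jb{t}^sv\|_{L^2_tY}\\
\lesssim\|v(0)\|_{X^s_0}+\int_0^T\|F\|_{X^s_t}\,dt+\|\jb{t}^sG\|_{L^2_tY'}.
\end{multline*}

{\rm(b)} If $\alpha=0$ and $G=0$, then
\[
\sup_t\|v\|_{X^1_t}+\|\jb{t}^{\frac23}v\|_{L^2_tY}\lesssim\|v(0)\|_{X^1_0}+\int_0^T\|F\|_{X^1_t}\,dt .
\]
\end{proposition}

\begin{proof}
Extend $\alpha,F,G$ by zero for $t>T$. Let $v_0$ solve \eqref{lin} without the term $Wv$, with $v_0(0)=v(0)$, and set $v_0=0$ for $t<0$. On $[0,T]$, Duhamel's formula gives
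\begin{equation}\label{volt}
\mathbf v+\mathcal K*\mathbf W\mathbf v=\mathbf v_0+\int_0^t\mathcal K(t-t')\bigl[1-e^{-i\sigma_3\int_{t'}^t\alpha}\bigr]\mathbf W\mathbf v(t')\,dt'.
\end{equation}
The Volterra operator on the left is injective on $L^2(0,T;Y^2)$. So, by Lemma~\ref{L:m}, $\mathbf v$ agrees on $[0,T]$ with $m(D)$ applied to any $L^2$ extension of the right side that vanishes for $t<0$.

(a) The norm $\|\jb{t}^sv_0\|_{L^2_tY}$ is bounded by the right side of the claimed estimate. For $v(0)$ and $F$ this follows from \eqref{K1} and Minkowski's inequality, because $\|U(-t)F\|_{X^s_0}=\|F\|_{X^s_t}$. For $G$ it follows from \eqref{disp} and Young's inequality. The integral operator in \eqref{volt} has norm on $\jb{t}^{-s}L^2$ at most
\[
C\int_0^\infty t^{-\frac12}\jb{t}^{s-1}\min\{1,t\|\alpha\|_{L^\infty}\}\,dt\lesssim\|\alpha\|_{L^\infty}^{\frac12-s},
\]
so it can be absorbed. This bounds $\|\jb{t}^sv\|_{L^2_tY}$.

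Now regard $Wv$ as part of $G$, and remove $\varpi+\alpha$ by multiplying by a phase. The $X^s_t$ bound follows from \eqref{K2}. The $L^r_tL^\infty_x$ bound follows from \eqref{K1}, \eqref{K2}, and the Christ--Kiselev lemma \cite{CK}. That lemma states that an integral operator bounded from $L^2_t$ to $L^r_t$, with $r>2$ and Banach space values, remains bounded when its kernel is restricted to $t'<t$.

(b) The function $v_0$ is a superposition of the functions $1_{t>t'}e^{-i\varpi t}U(t)\phi$, with $\phi=v(0)$ or with $\phi$ a unimodular multiple of $U(-t')F(t')$. By Lemma~\ref{L:Z}, $\|v_0\|_{Z(Y)}$ is bounded by the right side of the claimed estimate. The same is true of $\bar v_0$, since $w$ is even, and then of $m(D)\mathbf v_0$. The local decay estimate follows from \eqref{Z0}. For the $X^1_t$ bound, apply the second estimate in \eqref{Z1} to $1_{[0,t]}Wv$.
\end{proof}

\section{Proof of asymptotic stability}\label{S:stab}

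Equation \eqref{nls} is locally well-posed in $H^1$ and conserves mass and energy \cite{FOO}. The usual virial computation shows that $\jb{x}^su\in C_tL^2$ if $\jb{x}^su_0\in L^2$ and $0\leq s\leq1$. By Lemma~\ref{L:X}, all norms used below are therefore finite on compact time intervals. The next proposition is standard; compare \cite[Section~5]{MMS}.

\begin{proposition}[Decomposition]\label{P:dec}
Let $\omega_0$ be as in Lemma~\ref{L:coer}, and let $\|u_0-Q_{\omega_0}\|_{H^1}\leq\eps\ll1$. Then $u$ is global and has the form \eqref{dec}, with $\Phi,\omega\in C^1$ and
\begin{equation}\label{mod}
\|v(t)\|_{H^1}+|\omega(t)-\omega_0|+|\Phi(0)|\lesssim\eps,\qquad|\dot\omega|+|\dot\theta|\lesssim\|v\|_Y^2 .
\end{equation}
Writing $Q=Q_{\omega(t)}$, we have
\begin{equation}\label{v}
i\partial_tv=(H+\dot\Phi)v+f(Q+v)-f(Q)+\dot\theta Q-i\dot\omega\,\partial_\omega Q .
\end{equation}
\end{proposition}

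\begin{proof}
Since $\jb{Q,\partial_\omega Q}\neq0$, the implicit function theorem gives \eqref{dec} as long as $u$ remains near the orbit of $Q_{\omega_0}$. Substitution gives \eqref{v}. The mass equals $\|Q\|_2^2+\|v\|_2^2$, so $|\omega(t)-\omega(0)|\lesssim\|v(t)\|_2^2+\eps^2$. Expanding the conserved action at frequency $\omega(0)$ and using Lemma~\ref{L:coer}, we get
\[
\|v(t)\|_{H^1}^2\lesssim\eps^2+|\omega(t)-\omega(0)|^2+\|v(t)\|_{H^1}^3 .
\]
A continuity argument gives global existence and the first bound in \eqref{mod}.

Now differentiate the orthogonality conditions. The terms linear in $v$ that do not contain $\dot\omega$ or $\dot\theta$ drop out, because $L_-Q=0$ and $L_+\partial_\omega Q=-Q$. What remains is a uniformly invertible linear system for $(\dot\omega,\dot\theta)$ with right side $\mathcal O(\|v\|_Y^2)$.
\end{proof}

For any $\varpi$ near $\omega_0$, we can write \eqref{v} as
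\begin{equation}\label{v2}
i\partial_tv=(H_0+\varpi+\alpha)v+Wv+f(v)+E,\qquad\alpha=\dot\theta+\omega-\varpi,
\end{equation}
where
\begin{align*}
E&=N+[f'(Q)-f'(Q_\varpi)]v+iPv+\dot\theta Q-i\dot\omega\,\partial_\omega Q,\\
N&=f(Q+v)-f(Q)-f'(Q)v-f(v).
\end{align*}
Since $p\geq2$, the function $f$ is $C^3$, and $f'(0)=f''(0)=0$. Together with $|Q'|\lesssim Q$, this gives
\[
|N|\lesssim Q|v|^2,\qquad|\partial_xN|\lesssim Q|v|(|v|+|\partial_xv|).
\]
By \eqref{dec} and \eqref{P}, both coefficients in $Pv$ are $\mathcal O(|\omega-\varpi|\,\|v\|_Y)$. Using \eqref{mod} and \eqref{X1}, we conclude that
\begin{align}
\|E\|_{Y'}&\lesssim(\eps+|\omega-\varpi|)\|v\|_Y,\label{E0}\\
\|E\|_{X^1_t}&\lesssim\jb{t}\bigl(\|v\|_Y^{1/2}\|v\|_{Y^1}^{3/2}+|\omega-\varpi|\,\|v\|_{Y^1}\bigr).\label{E1}
\end{align}

The radiation $\eta=e^{i\Phi}v$ solves
\begin{equation}\label{eta}
i\partial_t\eta=H_0\eta+f(\eta)+F_1+G_1,
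\end{equation}
where, with $\mathsf Q=e^{i\Phi}Q$,
\begin{align*}
F_1&=e^{i\Phi}(\dot\theta Q-i\dot\omega\,\partial_\omega Q),\\
G_1&=f(\mathsf Q+\eta)-f(\mathsf Q)-f(\eta)-2(1+\gamma)\eta(t,0)\delta_0 .
\end{align*}
Note that $\|F_1\|_{H^1\cap L^1}\lesssim\|v\|_Y^2$ and $\|G_1\|_{Y'}\lesssim\|v\|_Y$.

\begin{proof}[Proof of Theorem~\ref{T}]
Take $\varpi=\omega_0$ in \eqref{v2}. By \eqref{mod}, $\|\alpha\|_{L^\infty}\lesssim\eps$ and $\|v(0)\|_{X^s_0}\lesssim\eps$. Apply Proposition~\ref{P:lin}(a) with $F=f(v)$ and $G=E$, and denote its left side by $\mathcal N(T)$. Since $p\geq r$ and $\|v\|_\infty\lesssim\eps$, \eqref{Xf} and \eqref{E0} give
\[
\mathcal N(T)\lesssim\eps+\bigl(\eps+\|v\|_{L^r([0,T];L^\infty)}^r\bigr)\mathcal N(T).
\]
The norm $\|v\|_{L^r([0,T];L^\infty)}$ is continuous in $T$, vanishes at $T=0$, and is at most $\mathcal N(T)$. Therefore $\mathcal N(T)\lesssim\eps$ for all $T$. This proves \eqref{main-est}. The assertions about $\omega(t)$ follow by integrating \eqref{mod}.

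We turn to scattering. In \eqref{eta} we now have $f(\eta),F_1\in L^1_tH^1$ and $G_1\in L^2_tY'$. Extend all functions by zero for $t<0$, and recall that indicator functions of intervals are uniformly bounded multipliers of $H^{1/4}_t$. We claim that $\eta\in H^{1/4}_tY$. In Duhamel's formula, the contributions of $\eta(0)$, $f(\eta)$, and $F_1$ lie in this space by \eqref{K3}. That of $G_1$ lies in $H^{1/2}_tY$ by \eqref{res}.

Since $\Phi$ and $\omega$ are Lipschitz, for $t,t'\geq0$ we have
\[
\|G_1(t)-G_1(t')\|_{Y'}\lesssim\|\eta(t)-\eta(t')\|_Y+\min\{1,|t-t'|\}\,\|\eta(t')\|_Y .
\]
Hence $G_1\in H^{1/4}_tY'$. By density, $\|1_{[t_1,t_2]}G_1\|_{H^{1/4}_tY'}\to0$ as $t_1,t_2\to\infty$. So \eqref{K3} shows that $U(-t)\eta(t)$ converges in $H^1$ to some $\phi$.

By completeness of the wave operators, $U(t)\phi-e^{it\partial_x^2}v_+\to0$ in $L^2$ for some $v_+$. The intertwining property gives $\|\partial_xv_+\|_2^2=\jb{H_0\phi,\phi}$. This is also the limit of $\|\partial_xU(t)\phi\|_2^2$, because $(U(t)\phi)(0)\to0$ by \eqref{disp} and density. The convergence therefore holds in $H^1$.
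\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Define the continuous functions
\begin{align*}
\mathcal N(T)&=\sup_{t\leq T}\jb{t}^{-\beta}\bigl\{\|v(t)\|_{X^1_t}+\|\jb{\cdot}^{\frac23}v\|_{L^2([0,t];Y)}\bigr\},\\
\mathcal M(T)&=\sup_{t\leq T}\jb{t}^{\frac12}\|v(t)\|_\infty .
\end{align*}
Both are $\mathcal O(\eps)$ at $T=0$. Assuming that they are at most $1$, we will show that
\begin{equation}\label{boot}
\mathcal N\lesssim\eps+(\eps+\mathcal N+\mathcal M)^2,\qquad\mathcal M\lesssim\eps+\mathcal N .
\end{equation}
By continuity, this implies $\mathcal N+\mathcal M\lesssim\eps$ for all $T$.

\emph{Step 1: local bounds.} For $t\geq1$, the function $e^{-ix^2/4t}v$ has derivative of norm $\|Jv\|_2/2t$. Also $\partial_xv=(Jv-xv)/2it$. Thus \eqref{X1} and Hardy's inequality, together with \eqref{mod} for $t\leq1$, give
\begin{equation}\label{loc}
\|\jb{x}^{-1}v\|_2+\|v\|_{Y^1}\lesssim(\eps+\mathcal N)\jb{t}^{\beta-1}.
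\end{equation}
Summing over dyadic time intervals, we find for $t\leq T$ that
\begin{equation}\label{tails}
\int_t^T(|\dot\omega|+|\dot\theta|)\lesssim\mathcal N^2\jb{t}^{-\frac54},\qquad\int_t^T\|v\|_Y\lesssim\mathcal N\jb{t}^{-\frac17}.
\end{equation}

\emph{Step 2: the bound for $\mathcal N$.} Take $\varpi=\omega(T)$ in \eqref{v2}, and apply Proposition~\ref{P:lin}(b) with $F=\alpha v+f(v)+E$. By \eqref{tails}, $|\omega(t)-\varpi|\lesssim\mathcal N^2\jb{t}^{-5/4}$ and $\|\alpha\|_{L^1}\lesssim\mathcal N^2$. Using \eqref{Xf} and the choice of $\beta$, we obtain
\[
\int_0^T\|\alpha v+f(v)\|_{X^1_t}\,dt\lesssim(\mathcal N^2+\mathcal M^p)\,\mathcal N\jb{T}^\beta .
\]
By \eqref{loc}, the second term in \eqref{E1} is $\mathcal O((\eps+\mathcal N)^3\jb{t}^{\beta-5/4})$. By H\"older's inequality, the integral of the first over $\jb{t}\sim L$ is at most a constant times
\[
(\eps+\mathcal N)^2\,L\cdot L^{\frac32(\beta-1)}\cdot L^{\frac34}L^{\frac12(\beta-\frac23)}=(\eps+\mathcal N)^2L^{2\beta-\frac1{12}},
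\]
which is summable over dyadic $L$. The same argument applies with any earlier time in place of $T$. This proves the first estimate in \eqref{boot}.

\emph{Step 3: the bound for $\mathcal M$.} By \eqref{mod} we need only consider $t\geq1$. Let $\varphi(t,\xi)=e^{it\xi^2}\hat\eta(t,\xi)$, so that $\|\varphi\|_{H^1}\lesssim\mathcal Nt^\beta$ by \eqref{X1}. With $\mathcal V=\cF e^{ix^2/4t}\cF^{-1}$ we have
\begin{equation}\label{MD}
\eta(t,x)=(2it)^{-\frac12}e^{ix^2/4t}(\mathcal V\varphi)(x/2t).
\end{equation}
The operator $\mathcal V$ is an isometry of $H^1$, and
\[
\|(\mathcal V^{\pm1}-1)h\|_\infty\lesssim t^{-\frac14}\|h\|_{H^1},\qquad\|(\mathcal V-1)h\|_2\lesssim t^{-\frac12}\|h\|_{H^1}.
\]
In particular $\|\mathcal V\varphi\|_\infty+\|\varphi\|_\infty\lesssim\mathcal M+\mathcal N$. By \eqref{eta}, $i\partial_t\eta+\partial_x^2\eta-f(\eta)$ is a measure of total variation $\mathcal O(\|v\|_Y)$. Therefore
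\[
i\partial_t\varphi=(2t)^{-\frac p2}\mathcal V^{-1}f(\mathcal V\varphi)+\mathcal O(\|v\|_Y)=\sigma(2t)^{-\frac p2}|\varphi|^p\varphi+\mathcal E,
\]
where $\|\mathcal E\|_\infty\lesssim\mathcal Nt^{\beta-5/4}+\|v\|_Y$. By \eqref{tails}, $\int_t^T\|\mathcal E\|_\infty\lesssim\mathcal Nt^{-1/7}$. The main term does not change $|\varphi|$, so $\|\varphi(t)\|_\infty\lesssim\mathcal N$. With \eqref{MD}, this completes the proof of \eqref{boot}.

\emph{Step 4: asymptotics.} The decay estimates, and the convergence of $\omega(t)$ and $\Phi(t)-\omega_+t$, now follow from \eqref{mod}, \eqref{loc}, and \eqref{tails}.

Let $p=2$. By Step 3, the function $\varphi\exp(i\sigma\int_1^t|\varphi|^2\frac{dt'}{2t'})$ converges in $L^\infty$ at the rate $\eps t^{-1/7}$. Hence $|\varphi|^2$ converges, and so does $\int_1^t(|\varphi|^2-\lim|\varphi|^2)\frac{dt'}{2t'}$, both with error $\mathcal O(\eps^2t^{-1/7})$. It follows that for some $\varphi_+\in L^\infty$,
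\[
\bigl\|\varphi(t)-\varphi_+e^{-\frac{i\sigma}2|\varphi_+|^2\log t}\bigr\|_\infty\lesssim\eps t^{-\frac17}.
\]
Since $\|\jb{\xi}\varphi\|_2\lesssim\eps$, the same bound holds for $\varphi_+$, and the difference also tends to zero in $L^2$. Inserting this into \eqref{MD} and undoing the dilation gives the stated asymptotics.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
Fix $\phi\in H^1$ with rapid decay, and take $u_0=Q_{\omega_0}+k\phi$ with $k\to0$. On compact time intervals, \eqref{mod} and Gronwall's inequality give
\[
e^{-i\omega_0t}u=Q_{\omega_0}+ke^{t\cL}\phi+\mathcal O_{L^2}(k^2).
\]
By \eqref{dec}, $v/k\to z:=e^{t\cL}(1-P)\phi$ in $L^2$, locally uniformly in time. So if \eqref{main-est} held, $z$ would satisfy the same estimate, with $\eps$ replaced by the corresponding norm of $\phi$.

If $\omega_*<\omega_0<\Omega$, Theorem~\ref{T:spec} provides a real eigenfunction $(a,b)$ of \eqref{sys} with $0<\nu<\omega_0$. For $\phi=a$ we get $z=a\cos\nu t-ib\sin\nu t$. This is periodic, so $e^{-c|x|}z\notin L^2_{t,x}$ for any $c$.

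Now let $2<p<4$ and $\omega_0\in\cI$. Take $\phi=\chi(x/L)$ with $0\neq\chi\in C_c^\infty(1,2)$ and $L$ large. Its norm with the weight $s'$ is $\mathcal O(L^{1/2+s'})$. The function $e^{-i\omega_0t}\phi$ solves \eqref{lin} with $\varpi=\omega_0$, $\alpha=0$, $G=0$, and $\|F\|_2\lesssim L^{-3/2}$. Proposition~\ref{P:lin}(a) with $s=0$ gives
\[
\|z(t)-e^{-i\omega_0t}\phi\|_2\lesssim\jb{t}L^{-\frac32}.
\]
Hence $\|z(t)\|_\infty\gtrsim1$ for $t\leq c_1L^2$, where $c_1>0$ is a small constant. Thus $\|z\|_{L^p_tL^\infty_x}\gtrsim L^{2/p}$, and \eqref{main-est} forces $s'\geq\frac2p-\frac12$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.
\bibitem{Bec} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011).
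\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007).
\bibitem{Chen} G. Chen, \emph{Long-time dynamics of small solutions to 1d cubic nonlinear Schr\"odinger equations with a trapping potential}, arXiv:2106.10106.
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{CG} C. Collot and P. Germain, \emph{Asymptotic stability of solitary waves for one dimensional nonlinear Schr\"odinger equations}, arXiv:2306.03668.
\bibitem{CGP} C. Collot, P. Germain, and E. Pacherie, \emph{Absence of embedded spectrum for nonlinear Schr\"odinger equations linearized around one dimensional ground states}, arXiv:2503.02957.
\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On stability of small solitons of the 1-D NLS with a trapping delta potential}, arXiv:1904.11869.
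\bibitem{DP} P. Deift and J. Park, \emph{Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data}, Int. Math. Res. Not. (2011).
\bibitem{FOO} R. Fukuizumi, M. Ohta, and T. Ozawa, \emph{Nonlinear Schr\"odinger equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{GaS} B. Gaveau and L. S. Schulman, \emph{Explicit time-dependent Schr\"odinger propagators}, J. Phys. A 19 (1986).
\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998).
\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973).
\bibitem{KO} M. Kaminaga and M. Ohta, \emph{Stability of standing waves for nonlinear Schr\"odinger equation with attractive delta potential and repulsive nonlinearity}, Saitama Math. J. 26 (2009).
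\bibitem{Martel} Y. Martel, \emph{Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode}, Probab. Math. Phys. 3 (2022).
\bibitem{MMS} S. Masaki, J. Murphy, and J. Segata, \emph{Asymptotic stability of solitary waves for the 1d NLS with an attractive delta potential}, arXiv:2008.11645.
\bibitem{MMS2} S. Masaki, J. Murphy, and J. Segata, \emph{Stability of small solitary waves for the 1d NLS with an attractive delta potential}, arXiv:1807.01423.
\bibitem{MMS3} S. Masaki, J. Murphy, and J. Segata, \emph{Modified scattering for the 1d cubic NLS with a repulsive delta potential}, arXiv:1708.00392.
\bibitem{Miz} T. Mizumachi, \emph{Asymptotic stability of small solitary waves to 1D nonlinear Schr\"odinger equations with potential}, J. Math. Kyoto Univ. 48 (2008).
\bibitem{MN} J. Murphy and K. Nakanishi, \emph{Failure of scattering to solitary waves for long-range nonlinear Schr\"odinger equations}, Discrete Contin. Dyn. Syst. 41 (2021).
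\bibitem{NO} K. Nakanishi and T. Ozawa, \emph{Remarks on scattering for nonlinear Schr\"odinger equations}, NoDEA 9 (2002).
\bibitem{St} G. Stewart, \emph{Asymptotics for the cubic 1D NLS with a slowly decaying potential}, arXiv:2408.03391.
\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972).
\end{thebibliography}

\end{document}
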